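\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\bproof}{\noindent{\it Proof: }}
\newcommand{\eproof}{\ q.~e.~d. \vspace{0.2in}}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Ad}{\mathop{\mathrm{Ad}}\nolimits}
\newcommand{\ad}{\mathop{\mathrm{ad}}\nolimits}
\newcommand{\re}{\mathop{\mathrm{Re}}\nolimits}

\begin{document}
\title{Existence of Calabi-Yau with torsion metrics\\ on compact complex homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which compact complex homogeneous spaces with vanishing first Chern class admit a Calabi-Yau with torsion (CYT) metric. No invariant volume form is assumed, the complex structure is kept fixed, and the metric is arbitrary. The answer depends on the first Betti number, the closed holomorphic 1-forms and the signature of one invariant $(1,1)$-form on the base of the Tits fibration. We also prove that every such space has a homogeneous deformation with a locally homogeneous CYT metric. As applications we find all left-invariant complex structures on $SU(2)\times SU(2)$ with no CYT metric, and a homogeneous space which has no CYT metric although a finite unramified cover of it has one.
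\end{abstract}

\section{Introduction}

A compact complex manifold is homogeneous if its biholomorphisms act transitively on it. The subject of this paper is the existence of Ricci-flat Hermitian connections with skew-symmetric torsion on these manifolds. All manifolds are connected and of complex dimension $n\geq 2$, and Chern classes are taken in real cohomology.

A Hermitian manifold has exactly one Hermitian connection with totally skew-symmetric torsion, the Bismut or KT connection \cite{G1}. The metric is called Calabi-Yau with torsion (CYT) if the Ricci form of this connection is zero, that is, if its restricted holonomy lies in $SU(n)$. This forces $c_1=0$.

The condition comes from the work of Strominger \cite{Strom} and Hull \cite{Hu}. Gutowski, Ivanov and Papadopoulos \cite{GIP} conjectured that $c_1=0$ is also sufficient, and Fino and Grantcharov \cite{FG} gave counterexamples on nilmanifolds. For homogeneous spaces, Grantcharov \cite{Gr} proved that a CYT metric exists if $c_1=0$, provided that the space has an invariant volume form and that one may first deform the complex structure. His proof rests on Guan's structure theorem \cite{Guan} and the toric bundle construction of \cite{GGP}. He also found complex structures on $SU(2)\times SU(2)$ without invariant CYT metrics, and asked whether they have non-invariant ones. Invariant metrics on C-spaces, where a compact group acts transitively, were studied further in \cite{Po,FG2,La,LM}. In particular, Lauret \cite{La} wrote the invariant CYT equation on any C-space and obtained an obstruction to solving it. The obstruction is sharp in certain cases, and Lauret and Montedoro \cite{LM} settled the invariant problem on C-spaces of real dimensions 6 and 8.

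Our main result, Theorem \ref{main}, solves the existence problem for all compact complex homogeneous spaces and all Hermitian metrics. Let $M$ be such a space with $c_1(M)=0$, and let $q(M)$ be the complex dimension of the space of closed holomorphic 1-forms. The Chern-Ricci form of a natural class of metrics on $M$ has an invariant primitive $\sigma$, and $\tau=dJ\sigma$ is an invariant $(1,1)$-form on the base of the Tits fibration. We prove that {\it $M$ admits a CYT metric if and only if $b_1(M)>2q(M)$, or $\tau$ is indefinite, or $M$ is complex parallelizable}. We also show that the deformation statement of \cite{Gr} holds without an invariant volume form, with a locally homogeneous metric (Theorem \ref{deform}). The problem cannot be reduced to invariant metrics by averaging: some of these spaces have CYT metrics but no invariant ones.

Section 2 describes the invariant forms and defines $\tau$. Section 3 contains an obstruction which applies to all Hermitian metrics, and the criterion for an invariant CYT metric. In Section 4 we construct non-invariant CYT metrics. The classification and the deformation theorem are proved in Section 5. Section 6 gives examples, including the negative answer to the question about $SU(2)\times SU(2)$.

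\section{Compact complex homogeneous spaces with vanishing first Chern class}

On 1-forms we put $J\beta=-\beta\circ J$, so $d^cf=Jdf$ and $dd^c=2i\partial\bar\partial$. A Hermitian metric $g$ has K\"ahler form $F=g(J\cdot,\cdot)$ and Chern-Ricci form $\rho=-\frac12dd^c\log\det(g_{j\bar k})$. The trace of a 2-form is $\Lambda\gamma=g(F,\gamma)=\sum\gamma(e_j,Je_j)$, where $\{e_j,Je_j\}$ is an orthonormal basis. A real $(1,1)$-form is {\it indefinite} if it has both a positive and a negative eigenvalue.

\subsection{The Tits fibration and invariant tensors}

Write $M=G/H$, where $G$ is a connected and simply connected complex Lie group and $H$ is a closed complex subgroup with identity component $H^0$. The only structure theorem we need is the following \cite{BR,T}.

\begin{theorem}[Borel-Remmert, Tits]
If $G/H$ is compact, then the normalizer $P$ of $H^0$ in $G$ is connected and contains the radical of $G$, and $N=G/P$ is a generalized flag manifold.
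\end{theorem}

Let $L=P/H^0$ and $\Gamma=H/H^0$, and denote by $\phi$ both the projection $P\to L$ and its differential. Then $\Gamma$ is a cocompact lattice in $L$, so $L$ is unimodular. The space $\widetilde M=G/H^0$ is a holomorphic principal $L$-bundle over $N$, and $M=\widetilde M/\Gamma$. The map $\pi:M\to N$ is the Tits fibration. We omit $\pi^*$ when we pull back forms.

Let $K$ be a maximal compact subgroup of a Levi subgroup of $G$. Then $N=K/K_0$, where $K_0=K\cap P$ is connected and is the centralizer in $K$ of the center $\f z$ of $\f k_0$. Write $\f k=\f k_0\oplus\f m$ with $\f m$ invariant under $K_0$. If $\f r$ is the radical of $\f g$, then
\[
\f p=\f k_0^c\oplus\f u\oplus\f r,\qquad \f g=\f u^-\oplus\f p .
\]
Here $\f u$ is the nilradical of $\f p\cap\f k^c$, and $\f u^-=\overline{\f u}$ for the conjugation with respect to $\f k$. We have $[\f z,\f m]=\f m$ and $[\f z,\f u^-]=\f u^-$.

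The group $K\times L$ acts holomorphically and transitively on $\widetilde M$ by $(k,l)x=kxl^{-1}$. The stabilizer of $o=eH^0$ is the graph of $\phi|_{K_0}$, which we identify with $K_0$. Hence
\[
M=\Gamma\backslash(K\times L)/K_0 .
\]
We call a tensor on $M$ {\it invariant} if its lift to $\widetilde M$ is invariant under $K\times L$. Invariant tensors correspond to $K_0$-invariant tensors on
\[
T_o\widetilde M=\f g/\f h=\f u^-\oplus\f l .
\]
Since $K_0$ is compact, invariant Hermitian metrics exist, and they are locally homogeneous. If $L$ is abelian, they are homogeneous under the compact group $K\times L/\Gamma$. This is the case for the C-spaces \cite{W,T}.

We use the symmetrization of \cite{Be,FG}. Lift a form $\beta$ on $M$ to the compact space $\Gamma\backslash(K\times L)$, evaluate it on left-invariant vector fields, and integrate against the invariant probability measure. The result is an invariant form $\mu(\beta)$ on $M$. The operator $\mu$ fixes invariant forms and commutes with $d$ and $J$.

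Extend $\lambda\in\f z^*$ by zero on $[\f k_0,\f k_0]\oplus\f m$ and put $\omega_\lambda(X,X')=-\lambda([X,X'])$ for $X,X'\in\f k$. The map $\lambda\mapsto\omega_\lambda$ is an isomorphism of $\f z^*$ onto the closed $K$-invariant 2-forms on $N$, and these forms have type $(1,1)$. All $K$-invariant Hermitian metrics on $N$ have the same Chern-Ricci form $\rho_N=\omega_\kappa$. It is positive definite, and $\kappa$ is the Koszul form. For these facts see \cite{AlP} and \cite[Section 2]{Gr}.

\begin{lemma}\label{dbeta}
Let $\beta$ be an invariant real 1-form and $\lambda_\beta=\beta\circ\phi|_{\f z}$. Then $\beta$ vanishes on $\f u^-$. If $v=X+Y$ and $v'=X'+Y'$ in $\f g/\f h$, with $X,X'\in\f k$ and $Y,Y'\in\f l$, then
\[
d\beta(v,v')=\omega_{\lambda_\beta}(X,X')+\beta([Y,Y']).
\]
\end{lemma}

\bproof By $K_0$-invariance $\beta$ vanishes on the images of $\f u^-$, $\f m$ and $[\f k_0,\f k_0]$. So its pull-back to $K\times L$ is the left-invariant form $(X,Y)\mapsto\lambda_\beta(X)-\beta(Y)$. The vector $v$ is the image of $(X,-Y)$, and the Maurer-Cartan equation gives the formula. \eproof

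Let $\cA$ be the space of invariant real 1-forms which vanish on $[\f l,\f l]$. It is the real dual of $\f l/[\f l,\f l]$ and is preserved by $J$. Define the real subspace
\[
W=\mbox{the image of }\phi(\f z)\mbox{ in }\f l/[\f l,\f l].
\]
Lemma \ref{dbeta} has three consequences. An invariant 1-form lies in $\cA$ exactly when its restriction to the fibers of $\pi$ is closed. For $\xi\in\cA$ we have $d\xi=\omega_{\lambda_\xi}$. The closed invariant 1-forms are the elements of $\cA$ which annihilate $W$.

\subsection{The first Chern class and the form $\tau$}

For the deformation theorem we need to allow a few complex structures besides $J$.

\begin{definition}
An invariant complex structure $I$ on $M$ is {\em admissible} if it equals $J$ on $\f u^-$, preserves $\f l$, and makes $\f l$ a complex Lie algebra.
\end{definition}

The structure $J$ is admissible. Every admissible $I$ preserves $\cA$ and makes $\pi$ holomorphic.

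\begin{lemma}\label{ricci}
If $I$ is admissible, then every invariant $I$-Hermitian metric has Chern-Ricci form $\rho_N$.
\end{lemma}

\bproof The fundamental vector fields $Y^*$ of the $L$-action on $\widetilde M$ preserve $I$, and $(IY)^*=IY^*$. So a complex basis of $\f l$ gives a nowhere zero holomorphic section of the determinant of the vertical bundle. This section is $K$-invariant, and $l\in L$ multiplies it by $(\det\Ad_l)^{\pm1}$, which has modulus one by unimodularity. Thus the section has constant length. The Chern-Ricci form is then the pull-back of that of the quotient metric on $N$. \eproof

In particular $M$ is complex parallelizable if and only if $N$ is a point. Indeed, if the canonical bundle is trivial, then the semipositive form $\rho_N$ is $dd^c$-exact on $M$, hence zero. The converse is clear.

\begin{proposition}\label{c1}
The class $c_1(M)$ vanishes if and only if there is $\sigma\in\cA$ with $\lambda_\sigma=\kappa$, or equivalently with $d\sigma=\rho_N$.
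\end{proposition}

\bproof The form $\rho_N$ represents $2\pi c_1(M)$. If $\rho_N=d\beta$, then $\sigma=\mu(\beta)$ is an invariant primitive of $\rho_N$. It is closed on the fibers, so it lies in $\cA$. The converse is immediate. \eproof

This extends \cite[Theorem 2]{Gr}. From now on the homogeneous space $M$ has $c_1(M)=0$. We call $\sigma$ as in Proposition \ref{c1} a {\it Koszul potential} and put
\begin{equation}\label{tau}
\tau=dJ\sigma=\omega_{\lambda_{J\sigma}}.
\end{equation}
This is a $K$-invariant $(1,1)$-form on $N$. Its dependence on $\sigma$ is related to the first cohomology of $M$.

\begin{lemma}\label{b1}
On any compact complex manifold $b_1\geq2q$, and $dJ\eta$ has type $(1,1)$ for every closed real 1-form $\eta$. The equality $b_1=2q$ holds if and only if all these forms $dJ\eta$ are $dd^c$-exact.
\end{lemma}

\bproof If $d\eta=0$, then $\partial\eta^{1,0}=0$ and $\bar\partial\eta^{0,1}=0$, which gives the type of $dJ\eta$. We have $dJ\eta=dd^ch$ exactly when $(\eta-dh)^{1,0}$ is closed, that is, when $\eta-dh$ is the real part of a closed holomorphic 1-form. Real parts of closed holomorphic 1-forms inject into $H^1(M,\R)$, since pluriharmonic functions are constant. Both remaining claims follow. \eproof

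\begin{lemma}\label{W}
(a) If $W$ is not a complex subspace, then there is a closed $\xi\in\cA$ with $dJ\xi\neq0$, and $b_1(M)>2q(M)$.

(b) If $W$ is complex, then $\tau$ does not depend on $\sigma$, and $\phi(\f z)$ is central in $\f l$. If moreover $N$ is not a point, then $\tau$ is not a real multiple of $\rho_N$. In particular $\tau\neq0$.

(c) If $W$ is complex and $L$ is abelian, then $b_1(M)=2q(M)$.
\end{lemma}

\bproof (a) The annihilator of $W$ is not $J$-invariant, which gives $\xi$. If $dJ\xi=dd^ch$, then applying $\mu$ gives $dJ\xi=0$. So $dJ\xi$ is not $dd^c$-exact, and Lemma \ref{b1} applies.

(b) Two Koszul potentials differ by a closed $\xi\in\cA$. Now $J\xi$ also annihilates $W$, so it is closed and $\tau$ is well defined. Suppose $\tau=c\rho_N$. Then $J\sigma-c\sigma$ annihilates $W$, and so does $J(J\sigma-c\sigma)=-\sigma-cJ\sigma$. Hence $\sigma$ annihilates $W$. Thus $\kappa=0$ and $N$ is a point.

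The subalgebra $\f z^c\oplus\f u\oplus\f r$ is a solvable ideal of $\f p$, so $\phi(\f z)$ lies in the radical $\f q$ of $\f l$. By Lie's theorem the eigenvalues of $\ad Y$ on $\f l$, for $Y\in\f q$, are the values of complex linear forms $\chi_j$ on $\f q$. The elements of $\f q\cap[\f l,\f l]$ are ad-nilpotent, so the $\chi_j$ descend to
\[
\f q/(\f q\cap[\f l,\f l])=\f l/[\f l,\f l].
\]
Since $\phi(K_0)$ is compact, $\ad\phi(Z)$ is semisimple with imaginary eigenvalues for $Z\in\f z$. Thus $\chi_j(W)\subset i\R$. As $W$ is complex, $\chi_j(W)=0$, and so $\ad\phi(Z)=0$.

(c) Averaging over the compact connected group $K\times L/\Gamma$ shows that every class in $H^1(M,\R)$ contains a closed $\xi\in\cA$. As in (b), $dJ\xi=0$. Now use Lemma \ref{b1}. \eproof

\section{An obstruction and invariant CYT metrics}

\subsection{The Bismut connection and the Lee form}

The Lee form $\theta$ of a Hermitian metric is defined by $dF^{n-1}=\theta\wedge F^{n-1}$. It satisfies $\theta=J\delta F$, where $\delta$ is the codifferential. The Ricci form of the Bismut connection is
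\begin{equation}\label{bismut}
\rho^B=\rho-d\delta F,
\end{equation}
see \cite{G1} and \cite[Section 3.1]{Gr}. The metric is CYT if $\rho^B=0$. Differentiating the definition of $\theta$ gives
\begin{equation}\label{primitive}
d\theta\wedge F^{n-1}=0 .
\end{equation}
The next lemma is a standard use of the conformal change formula (compare \cite{Ba}).

\begin{lemma}\label{conformal}
Let $n\geq3$ and let $\sigma$ be a real 1-form such that $d\sigma$ is the Chern-Ricci form of some Hermitian metric. Then every Hermitian metric with Lee form $J\sigma$ is conformal to a CYT metric.
\end{lemma}

\bproof Such a metric has $\delta F=\sigma$. Any two Chern-Ricci forms differ by a $dd^c$-exact form, so $\rho^B=dd^cf$ for a function $f$. Replacing $F$ by $e^uF$ adds $-\frac n2dd^cu$ to $\rho$ and $(n-1)du$ to $\theta$. So it adds $\frac{n-2}2dd^cu$ to $\rho^B$. Take $u=-2f/(n-2)$. \eproof

\subsection{An obstruction for arbitrary metrics}

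\begin{proposition}\label{obstruction}
Let $M$ be any compact complex manifold with $b_1(M)=2q(M)$. Let $\sigma$ be a real 1-form such that $d\sigma$ is the Chern-Ricci form of some Hermitian metric. If the $(1,1)$-form $dJ\sigma$ is everywhere semipositive or everywhere seminegative, and is not identically zero, then $M$ has no CYT metric.
\end{proposition}

\bproof Suppose that $F$ is CYT. By (\ref{bismut}), $d\delta F=\rho=d\sigma+dd^cf$ for some function $f$. So $\delta F=\sigma+d^cf+\eta$ with $\eta$ closed, and $\theta=J\sigma-df+J\eta$. By Lemma \ref{b1},
\[
d\theta=dJ\sigma+dd^ch
\]
for some function $h$. Then (\ref{primitive}) gives $\Lambda dd^ch=-\Lambda dJ\sigma$, and the right side does not change sign. The operator $\Lambda dd^c$ is elliptic with no term of order zero, so $h$ is constant by the strong maximum principle. Thus $\Lambda dJ\sigma=0$. A semidefinite form with zero trace vanishes, which is a contradiction. \eproof

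\subsection{Existence of invariant CYT metrics}

We return to the homogeneous space $M$. A $K$-invariant Hermitian metric $g_N$ on $N$, with trace $\Lambda_N$, determines a vector $Z\in\f z$ by
\begin{equation}\label{Z}
\lambda(Z)=\Lambda_N\omega_\lambda\quad\mbox{for all }\lambda\in\f z^*.
\end{equation}
The vector $U=\phi(Z)\in\f l$ is fixed by $K_0$, so it defines an invariant vector field on $M$. For $\xi\in\cA$ we have $\xi(U)=\Lambda_Nd\xi$.

For C-spaces, versions of the following formula appear in \cite{Gr,Po,La}. It remains true for non-abelian $L$.

\begin{lemma}\label{codiff}
Let $I$ be admissible and let $g$ be an invariant $I$-Hermitian metric with $\f u^-\perp\f l$ which induces $g_N$ on $N$. Then $\delta F=g(U,\cdot)$.
\end{lemma}

\bproof Let $\beta$ be an invariant 1-form. The functions $g(\delta F,\beta)$ and $\Lambda d\beta$ are constant and have the same integral, so they are equal. We compute the second one by Lemma \ref{dbeta}. For $e\in\f l$ we get $d\beta(e,Ie)=\beta([e,Ie])=0$. For $e\in\f u^-$ we have, in $\f g/\f h$,
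\[
e=(e+\bar e)-\phi(\bar e),\qquad Ie=(ie-i\bar e)+i\phi(\bar e),
\]
where the terms in parentheses lie in $\f k$. Since $[\phi(\bar e),i\phi(\bar e)]=0$, only $\omega_{\lambda_\beta}$ contributes to $d\beta(e,Ie)$. Hence $g(\delta F,\beta)=\Lambda_N\omega_{\lambda_\beta}=\beta(U)$. Both $\delta F$ and $g(U,\cdot)$ are invariant, so they coincide. \eproof

The eigenspaces of an invariant $(1,1)$-form $\gamma$ on $N$ with respect to an invariant metric are $K_0$-invariant, and we may rescale the metric on each of them separately. So if $\gamma\neq0$, some $g_N$ has $\Lambda_N\gamma\neq0$. If $\gamma$ is indefinite, some $g_N$ has $\Lambda_N\gamma=0$.

\begin{proposition}\label{invexist}
Suppose that $N$ is not a point. Let $I$ be admissible and let $\sigma$ be a Koszul potential. If $dI\sigma$ is zero or indefinite, then $(M,I)$ has an invariant CYT metric.
\end{proposition}

\bproof Choose $g_N$ with $\Lambda_NdI\sigma=0$. Then
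\[
\sigma(U)=\Lambda_N\rho_N>0,\qquad\sigma(IU)=-\Lambda_NdI\sigma=0 .
\]
Let $\f l'=\f l\cap\ker\sigma\cap\ker I\sigma$. The decomposition
\[
T_o\widetilde M=\f u^-\oplus\f l'\oplus\mathrm{span}(U,IU)
\]
is $I$-complex and $K_0$-invariant. Make it orthogonal, with $g_N$ on the first summand, any $K_0$-invariant Hermitian metric on the second, and $|U|^2=\sigma(U)$ on the third. Then $g(U,\cdot)=\sigma$. Lemmas \ref{ricci} and \ref{codiff} give $\rho^B=\rho_N-d\sigma=0$. \eproof

\begin{theorem}\label{invariant}
A compact complex homogeneous space with $c_1=0$ has an invariant CYT metric if and only if one of the following holds:

i) it is complex parallelizable;

ii) $W$ is not a complex subspace;

iii) $W$ is complex and $\tau$ is indefinite.
\end{theorem}

\bproof In case $i)$ every invariant metric has $\rho=0$ and $\delta F=0$, as in \cite[Section 4]{Gr}. Case $iii)$ follows from Proposition \ref{invexist}. In case $ii)$ take $\xi$ from Lemma \ref{W}(a) and $g_N$ with $\Lambda_NdJ\xi\neq0$. For a suitable real $t$ the Koszul potential $\sigma+t\xi$ satisfies $\Lambda_NdJ(\sigma+t\xi)=0$. So $dJ(\sigma+t\xi)$ is zero or indefinite, and Proposition \ref{invexist} applies.

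Conversely, suppose that $i)$ and $ii)$ fail and that $F$ is an invariant CYT metric. Then $\delta F$ is an invariant primitive of $\rho_N$, hence a Koszul potential. By Lemma \ref{W}(b), $d\theta=\tau\neq0$. By (\ref{primitive}) the form $\tau$ is trace-free on $M$, so it is indefinite. \eproof

For C-spaces the necessity part corresponds to the obstruction of \cite{La}. Sufficiency was shown in \cite{La,LM} in several cases, for example for a semisimple transitive group and Tits fiber of complex dimension one.

\section{Non-invariant CYT metrics}

The goal of this section is to prove the following theorem.

\begin{theorem}\label{noninv}
Let $M$ be a compact complex homogeneous space with $c_1(M)=0$. Suppose that $N$ is not a point, $W$ is complex and $b_1(M)>2q(M)$. Then $M$ admits a CYT metric.
\end{theorem}

By Lemma \ref{conformal} it is enough to find a metric with a prescribed Lee form, and this is a linear problem for $F^{n-1}$. Recall that every strictly positive $(n-1,n-1)$-form $A$ equals $F^{n-1}$ for a unique Hermitian metric \cite{Mi}. We write $\theta_A$ for the Lee form of this metric and put
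\[
Q(A)=\theta_A\wedge J\theta_A\wedge A=\frac1n|\delta F|^2F^n .
\]

In holomorphic coordinates let $dV=\prod_j i\,dz^j\wedge d\bar z^j$. A real $(n-1,n-1)$-form $A$ is described by the Hermitian matrix defined by $A\wedge i\,dz^j\wedge d\bar z^k=A^{j\bar k}dV$. It is strictly positive exactly when this matrix is positive definite. Summing over repeated indices, put $a^j=\partial_{\bar k}A^{j\bar k}$. For a real 1-form $\theta=\theta_jdz^j+\theta_{\bar k}d\bar z^k$ we have
\begin{equation}\label{coord}
dA=\theta\wedge A\iff(\partial_{\bar k}-\theta_{\bar k})A^{j\bar k}=0,\qquad dd^cA=0\iff\partial_ja^j=0 .
\end{equation}
For positive $A$ the inverse matrix defines a norm on vectors, which can be written as
\begin{equation}\label{norm}
|v|_A^2=\max_{\zeta\in\C^n}\left(2\re(v^j\zeta_j)-A^{j\bar k}\zeta_j\bar\zeta_k\right).
\end{equation}
By (\ref{coord}), $Q(A)=2|a|_A^2\,dV$. The expression in (\ref{norm}) is linear in the pair $(v,A)$, and $a$ is linear in $A$. Therefore
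\begin{equation}\label{subadd}
Q(A_0+sA_1)\leq Q(A_0)+sQ(A_1)\quad\mbox{for }s\geq0 .
\end{equation}

The next proposition turns a differential inequality into an exact solution. It does not use homogeneity.

\begin{proposition}\label{key}
Let $M$ be a complex manifold with a real holomorphic vector field $U$. Let $\sigma$ be a real 1-form with $d\sigma$ of type $(1,1)$, and let $A$ be a strictly positive $(n-1,n-1)$-form. Assume that:

i) $U$ and $JU$ preserve $\sigma$ and $A$, the functions $\sigma(U)$ and $\sigma(JU)$ are constant, and $\sigma(U)\neq0$;

ii) $dd^cA=0$ and $dJ\sigma\wedge A=0$;

iii) $d\sigma\wedge A>Q(A)$ at every point.

\noindent Then $M$ has a Hermitian metric with Lee form $J\sigma$.
\end{proposition}

\bproof Put $\theta=J\sigma$. By $i)$ there is a constant complex multiple $V$ of $U-iJU$ with $\theta(\overline V)=1$. It is a nowhere zero holomorphic vector field. Define
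\[
b^j=(\partial_{\bar k}-\theta_{\bar k})A^{j\bar k},\qquad w=(\partial_j-\theta_j)b^j .
\]
Up to constant factors these are the coefficients of the global forms $(\bar\partial-\theta^{0,1})A$ and $(\partial-\theta^{1,0})(\bar\partial-\theta^{0,1})A$. So $b$ transforms as a vector density and $w$ as a density.

We first show that $w$ is real and $w>|b|_A^2$. Expanding the definitions gives
\begin{align*}
w&=\partial_ja^j-2\re(a^j\theta_j)+A^{j\bar k}\theta_j\theta_{\bar k}-A^{j\bar k}\partial_j\theta_{\bar k},\\
|b|_A^2&=|a|_A^2-2\re(a^j\theta_j)+A^{j\bar k}\theta_j\theta_{\bar k}.
\end{align*}
Write $d\sigma=i\,r_{j\bar k}dz^j\wedge d\bar z^k$ and $dJ\sigma=i\,t_{j\bar k}dz^j\wedge d\bar z^k$. Since $\theta^{0,1}=i\sigma^{0,1}$, we have $2\partial\theta^{0,1}=i\,d\sigma+dJ\sigma$, that is, $2\partial_j\theta_{\bar k}=-r_{j\bar k}+i\,t_{j\bar k}$. By $ii)$, $\partial_ja^j=0$ and $A^{j\bar k}t_{j\bar k}=0$. Hence
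\begin{equation}\label{w}
(w-|b|_A^2)\,dV=\left(\tfrac12A^{j\bar k}r_{j\bar k}-|a|_A^2\right)dV=\tfrac12\left(d\sigma\wedge A-Q(A)\right)>0 .
\end{equation}

Now define a global real $(n-1,n-1)$-form $\Phi$ by
\[
\Phi^{j\bar k}=A^{j\bar k}+b^j\overline{V^k}+V^j\overline{b^k}+w\,V^j\overline{V^k}.
\]
Choose local coordinates with $V=\partial/\partial z^1$. Then $\theta_{\bar1}=1$. By $i)$ the coefficients of $A$ and $\theta$ do not depend on $z^1$ or $\bar z^1$, so neither do $b^j$ and $w$. Applying $\partial_{\bar k}-\theta_{\bar k}$ to the four terms of $\Phi^{j\bar k}$ in turn, we find
\[
(\partial_{\bar k}-\theta_{\bar k})\Phi^{j\bar k}=b^j-b^j+V^j\bar w-V^jw=0 .
\]
Thus $d\Phi=\theta\wedge\Phi$. Finally, (\ref{norm}) with $v=-\bar\zeta_1b$ gives
\[
\Phi^{j\bar k}\zeta_j\bar\zeta_k=A^{j\bar k}\zeta_j\bar\zeta_k+2\re(\bar\zeta_1b^j\zeta_j)+w|\zeta_1|^2\geq(w-|b|_A^2)|\zeta_1|^2 .
\]
By (\ref{w}) this is positive if $\zeta_1\neq0$. If $\zeta_1=0$ and $\zeta\neq0$, the left side equals $A^{j\bar k}\zeta_j\bar\zeta_k>0$. So $\Phi=F^{n-1}$ for a Hermitian metric with Lee form $\theta$. \eproof

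We also need three standard facts about a compact complex manifold. Call $A$ a {\it Gauduchon form} if it is strictly positive and $dd^cA=0$. First, Gauduchon forms exist. Second, if $A$ is a Gauduchon form and $\nu$ is a real top degree form with $\int_M\nu=0$, then $dd^ch\wedge A=\nu$ has a smooth real solution $h$. Both are due to Gauduchon \cite{G2}. Third, a closed real $(1,1)$-form $\gamma$ is $dd^c$-exact if $\int_M\gamma\wedge\Psi=0$ for all $dd^c$-closed real $(n-1,n-1)$-forms $\Psi$. This is the duality between Bott-Chern and Aeppli cohomology \cite{Sch}. Every such $\Psi$ is a difference of two Gauduchon forms, so it suffices to test against those.

\vspace{0.1in}
\noindent{\it Proof of Theorem \ref{noninv}:} Fix a Koszul potential $\sigma$ and a metric $g_N$, and let $U=\phi(Z)$ with $Z$ as in (\ref{Z}). Then $\sigma(U)=\Lambda_N\rho_N>0$. In particular $W$ is a nonzero complex space, so $b_2(N)=\dim\f z\geq2$ and $n\geq3$.

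By Lemma \ref{W}(b), $U$ and $JU$ are central in $\f l$. Their one-parameter groups commute with $\Gamma$, so they act holomorphically on $M$ and preserve all invariant tensors. Let $T$ be the closure of the group they generate, in the isometry group of an invariant metric. It is a compact torus of biholomorphisms which preserves all invariant tensors.

By Lemma \ref{b1} and the third fact above, there are a closed real 1-form $\eta$ and a Gauduchon form $A_0$ with
\begin{equation}\label{pairing}
\int_MdJ\eta\wedge A_0\neq0 .
\end{equation}
This integral depends on $\eta$ only through its de Rham class. So we may average first $\eta$ and then $A_0$ over $T$, and assume that both are $T$-invariant. Then $\eta(U)$ and $\eta(JU)$ are constant by Cartan's formula. Moreover $\eta(U)=\mu(\eta)(U)=0$, because the closed invariant form $\mu(\eta)$ annihilates $W$.

Let $F_1$ be an invariant metric as in Lemma \ref{codiff}, rescaled on $\f l$ so that $|U|^2<\Lambda_N\rho_N$. Put $A_1=F_1^{n-1}$. The form $dd^cA_1$ is invariant, of top degree and has integral zero, so $A_1$ is a Gauduchon form. By Lemma \ref{codiff},
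\[
\rho_N\wedge A_1-Q(A_1)=\frac1n\left(\Lambda_N\rho_N-|U|^2\right)F_1^n>0 .
\]
By (\ref{subadd}), (\ref{pairing}) and compactness, for all large $s$ the $T$-invariant Gauduchon form $A=A_0+sA_1$ satisfies
\[
\rho_N\wedge A>Q(A),\qquad\int_MdJ\eta\wedge A\neq0 .
\]
Fix such an $s$, and choose $t\in\R$ with $\int_MdJ(\sigma+t\eta)\wedge A=0$. Then we can solve
\[
dd^ch\wedge A=-dJ(\sigma+t\eta)\wedge A,
\]
and after averaging we may assume that $h$ is $T$-invariant.

The form $\sigma'=\sigma+t\eta+dh$ is $T$-invariant, with $d\sigma'=\rho_N$ and $dJ\sigma'\wedge A=0$. The functions $\sigma'(U)=\sigma(U)>0$ and $\sigma'(JU)$ are constant. So Proposition \ref{key} gives a metric with Lee form $J\sigma'$. By Lemmas \ref{ricci} and \ref{conformal} it is conformal to a CYT metric. \eproof

\section{Classification and homogeneous deformations}

We can now state and prove the main result.

\begin{theorem}\label{main}
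Let $M$ be a compact complex homogeneous space with $c_1(M)=0$.

i) If $b_1(M)>2q(M)$, then $M$ admits a CYT metric.

ii) If $b_1(M)=2q(M)$, then the form $\tau$ in (\ref{tau}) does not depend on the Koszul potential, and $M$ admits a CYT metric if and only if it is complex parallelizable or $\tau$ is indefinite. In this case the metric can be chosen invariant.
\end{theorem}

\bproof Part $i)$ follows from Theorem \ref{invariant} if $N$ is a point or $W$ is not complex, and from Theorem \ref{noninv} otherwise.

In part $ii)$ the space $W$ is complex and $\tau$ is well defined, by Lemma \ref{W}. If $M$ is parallelizable or $\tau$ is indefinite, Theorem \ref{invariant} gives an invariant CYT metric. Otherwise $\tau$ is semidefinite, and it is nonzero by Lemma \ref{W}(b). Since $d\sigma=\rho_N$ is a Chern-Ricci form, Proposition \ref{obstruction} excludes all CYT metrics. \eproof

\begin{corollary}\label{Cspace}
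Suppose that the Tits fiber of $M$ is a torus, for example that $M$ is a C-space. Then $M$ admits a CYT metric if and only if it admits one which is invariant under a transitive compact group of biholomorphisms.
\end{corollary}

\bproof Here $L$ is abelian, so invariant metrics are homogeneous under $K\times L/\Gamma$. Suppose that $M$ has a CYT metric, so that $c_1(M)=0$. If $W$ is not complex, use Theorem \ref{invariant}. If $W$ is complex, use Lemma \ref{W}(c) and Theorem \ref{main}. \eproof

\begin{remark}\rm
The condition on $\tau$ can be read from the roots. Let $H_\alpha\in\f k_0$ be $i$ times the coroot of $\alpha$. The eigenvalues of $\omega_\lambda$ with respect to $\rho_N$ are $\lambda(H_\alpha)/\kappa(H_\alpha)$, where $\alpha$ runs over the positive complementary roots, and the denominators all have the same sign. So $\tau$ is indefinite exactly when the numbers $\sigma(J\phi(H_\alpha))$, for the simple complementary roots $\alpha$, take both signs.
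\end{remark}

Next we remove the volume hypothesis from the deformation theorem of \cite{Gr}. A metric preserved by a transitive group has an invariant volume form, so in this generality one can only ask for a locally homogeneous metric.

\begin{theorem}\label{deform}
Every compact complex homogeneous space $M$ with $c_1(M)=0$ admits an invariant CYT metric after a deformation through homogeneous complex structures.

More precisely, no deformation is needed if $M$ is parallelizable or $W$ is not complex. Otherwise there are a smooth family $J_a$, $a\in\R$, of admissible complex structures with $J_0=J$, and a nonempty bounded open interval $\mathcal I$, such that:

i) each $(M,J_a)$ is a complex homogeneous space;

ii) $(M,J_a)$ has an invariant CYT metric for $a\in\mathcal I$;

iii) if $b_1(M)=0$, then $(M,J_a)$ has no CYT metric for $a\notin\mathcal I$.
\end{theorem}

\bproof By Theorem \ref{invariant} we may assume that $N$ is not a point and $W$ is complex. Choose $U\in\phi(\f z)$ with $\sigma(U)\neq0$. It is central, so $U$ and $JU$ are invariant holomorphic vector fields on $M$. We have
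\[
TM=D\oplus E,\qquad D=\ker\sigma\cap\ker J\sigma,\qquad E=\mathrm{span}(U,JU).
\]
Let $J_a$ be equal to $J$ on $D$, and on $E$ let it be the unique complex structure with
\[
J_a\sigma=J\sigma+a\sigma .
\]
This is an invariant almost complex structure. The map $\pi$ is $J_a$-holomorphic, because $E$ is vertical. The $(1,0)$-forms of $J_a$ are spanned by $\zeta_a=\sigma+iJ_a\sigma$ and the $(1,0)$-forms of $J$ which vanish on $E$. The latter are locally spanned by differentials of holomorphic functions, and $d\zeta_a$ is the pull-back of a $(1,1)$-form on $N$. So $J_a$ is integrable. It is admissible, since $\f u^-\subset D$ and $\f l$ is the direct sum of the central ideal $E$ and the complex ideal $D\cap\f l$.

To prove $i)$, consider the vector field on $M$ induced by $X\in\f g$. It preserves $J$ and commutes with $U$ and $JU$. So it preserves $J_a$ as soon as it preserves $\zeta_0$. This holds for $X\in\f k$. If $X\in\f r$, the field is vertical, and the value of $\zeta_0(X)$ at $gH$ is $\zeta_0(\phi(\Ad_{g^{-1}}X))$, where $\zeta_0$ is viewed as a complex character of $\f l$. This function is holomorphic on $M$, hence constant. Therefore
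\[
\mathcal L_X\zeta_0=d(\zeta_0(X))+\iota_Xd\zeta_0=0 .
\]
Thus $U$, $JU$ and the fields from $\f k$ and $\f r$ are $J_a$-holomorphic. So are the fields $J_aX$ for $X\in\f k$, and $J_aX-JX$ is a section of $E$. Since $\f g=\f k+i\f k+\f r$, the $J_a$-holomorphic vector fields span every tangent space. All orbits of the complex Lie group $\mathrm{Aut}(M,J_a)$ are then open, which proves $i)$.

Finally $dJ_a\sigma=\tau+a\rho_N$. By Lemma \ref{W}(b) the smallest and the largest eigenvalue of $\tau$ with respect to $\rho_N$ satisfy $m_1<m_2$. So $\tau+a\rho_N$ is indefinite for $a\in\mathcal I=(-m_2,-m_1)$, and it is semidefinite and nonzero for all other $a$. Part $ii)$ follows from Proposition \ref{invexist}. Part $iii)$ follows from Lemma \ref{ricci} and Proposition \ref{obstruction}. \eproof

In particular, every simply connected C-space of positive dimension with $c_1=0$ has homogeneous deformations with CYT metrics, and also homogeneous deformations with none. So the deformation in \cite{Gr} cannot be avoided by allowing non-invariant metrics.

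\begin{remark}\rm
As in \cite{Gr}, CYT refers to the restricted holonomy. If $M$ is not simply connected, the flat connection on the canonical bundle may have nontrivial holonomy, and we do not determine when it can be made trivial.
\end{remark}

\section{Examples}

\noindent{\it Complex structures on $SU(2)\times SU(2)$.} We use the notation of \cite[Section 3.3]{Gr}. The Tits base is $\mathbb{CP}^1\times\mathbb{CP}^1$ and $\sigma=\alpha_1+\alpha_2$, where $d\alpha_j$ is the Ricci form of the $j$-th factor. The complex structure is determined by
\[
J\alpha_1=a\alpha_1+b\alpha_2,\qquad J\alpha_2=c\alpha_1-a\alpha_2,\qquad bc=-(1+a^2).
\]

\begin{corollary}\label{S3}
This complex structure admits a CYT metric if and only if $b(b-a)>0$ and $1+a^2-ab>0$.
\end{corollary}

\bproof Here $b_1=0$ and $\tau=(a+c)d\alpha_1+(b-a)d\alpha_2$. This form is indefinite exactly when $(a+c)(b-a)<0$, that is, when $b(b-a)(1+a^2-ab)>0$. The sum of $b(b-a)$ and $1+a^2-ab$ is $1+(b-a)^2$, so they cannot both be negative. Now apply Theorem \ref{main}. \eproof

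These are the inequalities found in \cite[Proposition 3]{Gr} for invariant metrics. So the remaining structures, for example $(a,b)=(2,1)$, have no CYT metric at all. This answers the question raised there and gives simply connected homogeneous counterexamples to the conjecture of \cite{GIP}.

\vspace{0.1in}
\noindent{\it Spaces with only non-invariant CYT metrics.} Let $X$ be $SU(2)\times SU(2)$ with a complex structure which violates the inequalities of Corollary \ref{S3}. For a cocompact lattice $\Delta\subset SL(2,\C)$ put $M_\Delta=X\times SL(2,\C)/\Delta$.

\begin{corollary}
The homogeneous space $M_\Delta$ has $c_1=0$ and no invariant CYT metric. It admits a CYT metric if and only if $b_1(\Delta)>0$. Consequently there is a compact complex homogeneous space without CYT metrics which has a finite unramified cover with a CYT metric.
\end{corollary}

\bproof We have $\f l=\C\oplus\f{sl}(2,\C)$ and $W=\C$, and $N$, $\sigma$ and $\tau$ are the same as for $X$. By Theorem \ref{invariant} there is no invariant CYT metric. Since $X$ is simply connected, a closed holomorphic 1-form on $M_\Delta$ comes from the second factor. There it is given by a character of $\f{sl}(2,\C)$, so it vanishes. Thus $q(M_\Delta)=0$, while $b_1(M_\Delta)=b_1(\Delta)$. Theorem \ref{main} gives the second claim.

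For the last claim, let $\Delta$ be the preimage of the fundamental group of a closed hyperbolic rational homology 3-sphere, such as the Seifert-Weber space. Then $b_1(\Delta)=0$. By Agol's theorem \cite{Ag}, every closed hyperbolic 3-manifold has a finite cover with positive first Betti number. So $\Delta$ has a subgroup $\Delta'$ of finite index with $b_1(\Delta')>0$. \eproof

\noindent{\it A space without invariant volume.} The group $SL(3,\C)$ acts transitively on the bundle of holomorphic frames of $\mathbb{CP}^2$. Let $M$ be the quotient of this bundle by the lattice in $GL(2,\C)$ generated by $2\,\mathrm{Id}$ and a cocompact lattice of $SL(2,\C)$. Then $M$ is compact and homogeneous, of complex dimension 6. Here $\f l=\f{gl}(2,\C)$, $\dim\f z=1$, and $W$ is a real line. So $c_1(M)=0$ by Proposition \ref{c1}, and $M$ has an invariant CYT metric by Theorem \ref{invariant}.

This space is not covered by \cite{Gr}. Suppose that a connected real Lie group of biholomorphisms of $M$ preserves a volume form. Its image in $PGL(3,\C)$ preserves the push-forward volume form on $\mathbb{CP}^2$, and hence a norm on the space of anticanonical sections. So the image is relatively compact and has dimension at most 8. The vertical holomorphic vector fields on $M$ are the holomorphic endomorphisms of $T\mathbb{CP}^2$, which are scalars. The group therefore has real dimension at most 10 and cannot act transitively.

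\end{document}
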